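# The first Betti number of a semi-algebraic set, from Rolle's theorem and quantifier elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Pollack and Roy proved that the first Betti number of an arbitrary semi-algebraic set can be computed in singly exponential time. We give a short proof that needs no roadmaps, no prior algorithm for connected components, no general position and no reduction to closed sets. Its main step uses Rolle's theorem to cover a bounded basic open set by singly exponentially many contractible open sets.

## 1. Introduction

Let $R$ be a real closed field and $D\subset R$ an ordered domain. Betti numbers are taken over $\mathbb Q$. We reprove the main theorem of [1].

**Theorem (Basu–Pollack–Roy).** *Let $\mathcal P\subset D[x_1,\dots,x_k]$ consist of $s$ polynomials of degree at most $d$, where $d\ge2$. Let $S\subset R^k$ be given by any Boolean combination of conditions $P>0$, $P=0$, $P<0$ with $P\in\mathcal P$. Then $b_1(S)$ can be computed with $(sd)^{k^{O(1)}}$ arithmetic operations and comparisons in $D$.*

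**Previous work.** The proof in [1] has four stages.

1. It replaces $S$ by a homotopy equivalent closed bounded set, strengthening a theorem of Gabrielov and Vorobjov [8].
2. It perturbs the polynomials into general position.
3. It covers the set by contractible sets, using a parametrized version of the roadmap-based connecting algorithm.
4. It finds the components of double and triple intersections by the roadmap algorithm, and applies the Mayer–Vietoris spectral sequence.

Basu [4] extended the theorem to $b_0,\dots,b_\ell$, at cost $(sd)^{k^{O(\ell)}}$. Basu and Karisani [5] compute an $\ell$-equivalent simplicial complex at the same cost. Both build on the contractible covers of [1]. Basu and Percival [6] compute a basis of $H_1$. I know of no earlier proof of the theorem that avoids roadmaps.

**What is new.** The statement and the bound are those of [1]. The proof is new in three respects.

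* An explicit recursion of Jacobian determinants replaces stages 2 and 3 (Section 3).
* We ask only that the members of the cover be null-homotopic *in $S$*. A compactness argument then handles arbitrary $S$, and stage 1 disappears (Section 4).
* The same cover computes connected components, so stage 4 needs no roadmap (Section 5).

The only algorithms we quote are quantifier elimination and the listing of sign vectors, both of which [1] also uses. We use no result of [1], [8] or [9]. The separate bounds stated in [1, §10] for describing connected components are not treated here.

**Borrowed ideas.** Sweeping out contractible sets by paths, and reading $b_1$ from triple intersections, are ideas of [1]. Combining Rolle's theorem with iterated Jacobians goes back to Khovanskii [11]. Wilkie [13] showed that bounded definable open sets are finite unions of overlapping open cells. The $k+1$ pairs of thresholds in Section 4 are modelled on Gabrielov and Vorobjov [9]. Covers by null-homotopic sets are those of Lusternik–Schnirelmann category.

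## 2. Tools

We work over $\mathbb R$ until the last paragraph of Section 5. A *family* $X(a)$ is given by one quantifier-free formula in variables $x$ and parameters $a$.

A formula has *size* at most $L\ge2$ if its degrees and its length are at most $L$, an atom counting as one symbol. Consider a computation on formulas of size $L$ in $n$ variables, parameters included. Call it *cheap* if it takes $L^{n^{O(1)}}$ operations and returns formulas of total size $L^{n^{O(1)}}$ in $n^{O(1)}$ variables. Performing $L^{n^{O(1)}}$ independent cheap computations is cheap. So is composing a bounded number of them.

We use the following classical results.

* **Quantifier elimination** ([3]; [2, Theorems 14.16 and 13.22]). Eliminating a bounded number of blocks of quantifiers is cheap. So is listing the sign vectors attained by a finite set of polynomials.
* **Thom's lemma** [7, §2.5]. If a finite set of univariate polynomials is closed under differentiation, then each sign vector defines a connected, possibly empty, subset of $\mathbb R$.
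* **Milnor's bound** [12]. A subset of $\mathbb R^n$ defined by equations of degree at most $\Delta$ has fewer than $(2\Delta)^n$ components.
* **Triangulation** [7, §9.2]. A compact semi-algebraic set has a finite triangulation in which a given semi-algebraic subset is a union of open simplices.
* **Hardt's theorem** [7, §9.3]. The target of a continuous semi-algebraic map has a finite semi-algebraic partition such that, over each part $T$, the map is semi-algebraically homeomorphic to a projection $F\times T\to T$.

Triangulations and trivializations appear only in proofs and are never computed.

Our first lemma says that one can follow a curve depending on parameters.

**Lemma 1.** *The following can be done cheaply.*

*(a) Split a family $X(a)\subset\mathbb R$ into families that are connected or empty for every $a$.*

*(b) Split a family of finite sets $X(a)\subset\mathbb R^n$ into families with at most one point for every $a$.*

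*(c) Given a family $\Gamma(a)\subset\mathbb R\times\mathbb R^n$ with finitely many points $(t,y)$ for each $(a,t)$, find a quantifier-free formula in $(a,u,v)$ for "$u$ and $v$ lie in the same component of $\Gamma(a)$".*

*Proof.* (a) Split according to the attained sign vectors of the defining polynomials and all their derivatives in $x$. Apply Thom's lemma.

(b) Apply (a) to each of the $n$ coordinate projections of $X(a)$. The resulting pieces are finite and connected, so each has at most one point. Split $X(a)$ by choosing one piece for each coordinate.

(c) By (b), with parameters $(a,t)$, split $\Gamma$ into graphs $y=\varphi(a,t)$. Split the domain of each $\varphi$ in two, according to whether $\varphi(a,\cdot)$ is continuous at $t$. This condition has three quantifier blocks, and for each $a$ it fails at only finitely many $t$. Now apply (a) to both parts. We obtain $\Gamma(a)=\bigcup_\alpha G_\alpha(a)$, with every $G_\alpha(a)$ connected or empty.

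Join $\alpha$ and $\beta$ by an edge if $G_\alpha(a)$ meets the closure of $G_\beta(a)$. Two points of $\Gamma(a)$ lie in the same component exactly when their pieces are linked by a path in this graph. Eliminate quantifiers from the edge conditions, and list the attained sign vectors $\tau$ of all the resulting polynomials in $a$. Each $\tau$ determines the graph. The required formula is the disjunction, over all $\tau$ and all $\alpha,\beta$ linked in its graph, of
$$\text{“$a$ has sign vector $\tau$, $u\in G_\alpha(a)$, and $v\in G_\beta(a)$”.}\qquad\square$$

## 3. Covering a basic open set

**Proposition 2.** *Let $U(a)=\{x\in\mathbb R^k: Q_1(a,x)>0,\dots,Q_r(a,x)>0\}$ be bounded for every $a$. One can cheaply compute families of open sets which, for every $a$, are contractible or empty and have union $U(a)$.*

The idea is to move a point of $U$ parallel to the $x_1$-axis until it meets a hypersurface $V_1$, then along a curve in $V_1$ until it meets a hypersurface $V_2$ of $V_1$, and so on. After $k$ moves it reaches a finite set. The points that can reach a given endpoint form a contractible open set.

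*Proof.* We suppress $a$. Put $f=Q_1\cdots Q_r$, and let $e\geq1$ bound its total degree. Note that $U$ is open and closed in $\{f\ne0\}$.

For $c=(c_1,\dots,c_k)\in\mathbb Z^k$, start from $J_0=1$ and $h_0=f$. For $j=1,\dots,k$ write
$$\xi_j(u)=\det\frac{\partial(g_1,\dots,g_{j-1},u)}{\partial(x_1,\dots,x_j)},$$
and define
$$g_j=\xi_j(h_{j-1})-c_jJ_{j-1}h_{j-1},\qquad J_j=\xi_j(g_j),\qquad h_j=h_{j-1}J_j .$$

If $E$ bounds both $\deg h_{j-1}$ and $\sum_{i<j}\deg g_i$, then $g_j,J_j,h_j$ have degrees at most $2E,3E,4E$ respectively. By induction,
$$\deg h_j\le4^je,\qquad \sum_{i\le j}\deg g_i\le4^je. \tag{1}$$

Put
$$V_j=\{x\in U: g_1=\dots=g_j=0,\ h_j\ne0\},\qquad \pi_j(x)=(x_{j+1},\dots,x_k).$$
Then $U=V_0\supset V_1\supset\dots\supset V_k$, and $V_j$ depends only on $c_1,\dots,c_j$. Since $J_j\neq0$ on $V_j$, the implicit function theorem shows that $V_j$ is a manifold and that $\pi_j:V_j\to\mathbb R^{k-j}$ is a local diffeomorphism. Its fibres are discrete and semi-algebraic, hence finite. In particular $V_k$ is finite.

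A *$j$-arc* is a component of a fibre of $\pi_j$ on $V_{j-1}$. It is a connected curve on which $x_j$ is everywhere a local coordinate. So $t=x_j$ maps it diffeomorphically onto a bounded open interval. Write a dot for $d/dt$ along the arc. Cramer's rule gives
$$\xi_j(u)=J_{j-1}\,\dot u. \tag{2}$$

**Step 1: every arc can be hit.** Let $M=(4^{k+1}e)^{k+1}$. *Given $c_1,\dots,c_{j-1}$ and a $j$-arc $\gamma$, there is $c_j\in\{1,\dots,M\}$ such that $\gamma$ meets $V_j$.*

Write $h=h_{j-1}$ and $J=J_{j-1}$. The arc $\gamma$ is a component of a set
$$F=\{x\in\mathbb R^k: g_1=\dots=g_{j-1}=0,\ \pi_j(x)=\text{const},\ h\ne0\}.$$
The function $h$ tends to $0$ at both ends of $\gamma$. Otherwise, by boundedness, $\gamma$ would have a limit point at one end with $h\neq0$. That point would lie in $F$, hence in $\gamma$, although its $j$-th coordinate is an endpoint of the open interval $x_j(\gamma)$.

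Apply Rolle's theorem to $h\exp(-\lambda t)$, for any real $\lambda$. It shows that
$$\psi=\dot h/h\quad\text{takes every real value on }\gamma .$$

Next we count the critical values of $\psi$. By (2), $\psi=p/q$ with $p=\xi_j(h)$ and $q=Jh$. Its critical points are the zeros on $\gamma$ of $w=q\,\xi_j(p)-p\,\xi_j(q)$, and $\deg w\le5\cdot4^{j-1}e$ by (1). They form a union of components of $F\cap\{w=0\}$, and $\psi$ is constant on each of these components. Replacing $h\ne0$ by $vh=1$, with a new variable $v$, identifies $F\cap\{w=0\}$ with an algebraic subset of $\mathbb R^{k+1}$ defined in degree at most $2\cdot4^ke$. By Milnor's bound, $\psi$ has fewer than $M$ critical values.

Choose $c_j\in\{1,\dots,M\}$ that is not a critical value, and a point of $\gamma$ where $\psi=c_j$. Along $\gamma$ we have $g_j=Jh(\psi-c_j)$. At the chosen point, therefore, $g_j=0$ and $J_j=J\dot g_j=J^2h\dot\psi\ne0$. So this point lies in $V_j$.

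**Step 2: the cover.** For $c\in\{1,\dots,M\}^k$ and $z\in V_k$, put $C_k=\{z\}$. For $j=k,\dots,1$, let $C_{j-1}\subset V_{j-1}$ be the union of the $j$-arcs that meet $C_j$. Put $C(c,z)=C_0\subset U$.

These sets cover $U$. Given $y_0\in U$, use Step 1 to choose successively $c_j$ and a point $y_j\in V_j$ on the $j$-arc through $y_{j-1}$. Then $y_0\in C(c,y_k)$.

**Step 3: the sets are open and contractible.** We show by descending induction that $\pi_j$ maps $C_j$ homeomorphically onto a contractible open set $W_j\subset\mathbb R^{k-j}$. The case $j=k$ is trivial, and the case $j=0$ is what we need.

Assume the claim for $j$, and let $\zeta:W_j\to C_j$ be the inverse of $\pi_j$. The $j$-arcs are the maximal integral curves of the smooth vector field on $V_{j-1}$ that $\pi_{j-1}$ sends to $\partial/\partial x_j$. Let $\Phi_t$ be its flow, and put
$$\Omega=\{(t,b)\in\mathbb R\times W_j:\Phi_t(\zeta(b))\text{ is defined}\}.$$
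This set is open. Scaling $t$ deformation retracts it onto $\{0\}\times W_j$, so it is contractible.

The map $G(t,b)=\Phi_t(\zeta(b))$ sends $\Omega$ continuously onto $C_{j-1}$. The composite $\pi_{j-1}\circ G$ is the restriction of the homeomorphism
$$H(t,b)=(t+x_j(\zeta(b)),\,b)$$
of $\mathbb R\times W_j$. Hence $\pi_{j-1}$ maps $C_{j-1}$ onto the contractible open set $H(\Omega)$, with continuous inverse $G\circ H^{-1}$.

**Step 4: computation.** There are $M^k=(4^ke)^{O(k^2)}$ vectors $c$. By (1), the polynomials $g_j,h_j$ in $(a,x)$ are computed cheaply for each of them.

Apply Lemma 1(c) to $V_{j-1}$, with $t=x_j$ and parameters $(a,x_{j+1},\dots,x_k)$. This gives a formula for the relation $\sim_j$ of lying on the same $j$-arc. Lemma 1(b) splits $V_k$ into families $Z(a)$ with at most one point. For each $Z$, the formula
$$\exists y_1,\dots,y_k\in\mathbb R^k:\quad x\sim_1y_1\sim_2y_2\sim_3\cdots\sim_ky_k,\qquad y_k\in Z(a)$$
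defines $C(c,z)$ if $Z(a)=\{z\}$, and the empty set otherwise. Eliminate its single block of $k^2$ quantifiers.

The $k$ relations $\sim_j$ are computed independently of one another, from explicit polynomials. So eliminations are nested only to a bounded depth, and the whole computation is cheap. $\square$

## 4. Covering an arbitrary set

Say that a statement holds *for small* $\theta=(\theta_1,\dots,\theta_m)$ if it holds for $1\gg\theta_1\gg\dots\gg\theta_m>0$. Precisely, this means that it holds under the quantifiers
$$\exists t_1>0\ \forall\theta_1\in(0,t_1)\ \cdots\ \exists t_m>0\ \forall\theta_m\in(0,t_m).$$
If each of finitely many statements holds for small $\theta$, then so does their conjunction.

**Proposition 3.** *Let $S(a)$ be a family of subsets of the open unit ball of $\mathbb R^k$. One can cheaply compute families $A_1(a,\theta),\dots,A_N(a,\theta)\subset S(a)$, with $2k+2$ new parameters $\theta$, such that for each fixed $a$:*

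1. *for small $\theta$, the $A_i$ are open in $S$, and the inclusion $\bigcup A_i\to S$ is a homotopy equivalence;*
2. *for small $\theta$, the inclusion of each nonempty $A_i$ in $S$ is null-homotopic;*
3. *each fixed point of $S$ lies in $\bigcup A_i$ for small $\theta$.*

*Proof.* Fix $a$. Let $B$ be the closed unit ball, and let $\mathcal P$ be the set of polynomials in the formula for $S$. For $\sigma\in\{-1,0,1\}^{\mathcal P}$, let $Z_\sigma\subset\mathbb R^k$ be the set where $\mathcal P$ has sign vector $\sigma$. Let $\Sigma$ be the set of sign vectors that satisfy the formula, so that $S=\bigcup_{\sigma\in\Sigma}Z_\sigma$.

Write $\theta=(\delta_0,\varepsilon_0,\dots,\delta_k,\varepsilon_k)$. For $0\le i\le k$ define
$$\rho_{\sigma,i}(x)=\max_{P\in\mathcal P}\begin{cases}|P(x)|&\text{if }\sigma(P)=0,\\ \delta_i-\sigma(P)P(x)&\text{if }\sigma(P)\ne0,\end{cases}$$
and put
$$U_{\sigma,i}=\{x:|x|^2<1,\ \rho_{\sigma,i}(x)<\varepsilon_i\},$$
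$$S'=\{x\in S:\rho_{\sigma,i}(x)>\varepsilon_i\text{ for all $i$ and all }\sigma\notin\Sigma\}.$$
Each $U_{\sigma,i}$ is bounded and is defined by a conjunction of strict polynomial inequalities. We take $A_1,\dots,A_N$ to be the sets $C\cap S'$, where $C$ runs through the covers given by Proposition 2 of all the $U_{\sigma,i}$ with $\sigma\in\Sigma$. They are open in $S$.

The function $\rho_{\sigma,i}$ is continuous, is positive outside $Z_\sigma$, and involves no parameter other than $\delta_i$. Hence:

$(*)$ *If a fixed compact set $K$ misses $Z_\sigma$, then $\rho_{\sigma,i}>\varepsilon_i$ on $K$ for small $\theta$.*

Taking $K=B$ shows that sign vectors with $Z_\sigma=\emptyset$ have no effect for small $\theta$. So the algorithm uses only the sign vectors attained at some $(a,x)$, and it is cheap. Taking $K=\{x\}$ shows that each fixed $x\in S$ lies in $S'$ for small $\theta$. It remains to prove the following three statements for small $\theta$.

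**The inclusion $S'\to S$ is a homotopy equivalence.** Let $\rho$ be a positive continuous semi-algebraic function on a semi-algebraic set $X$. By Hardt's theorem, $\rho$ is a product projection over some interval $(0,2b)$. For $0<\varepsilon<b$, both $X$ and $\{\rho>\varepsilon\}$ then deformation retract onto $\{\rho\ge b\}$. So $\{\rho>\varepsilon\}\to X$ is a homotopy equivalence.

Starting from $X=S$, apply this successively for $i=0,\dots,k$, with $\rho=\min_{\sigma\notin\Sigma}\rho_{\sigma,i}$ and $\varepsilon=\varepsilon_i$. The last set obtained is $S'$.

**The sets $U_{\sigma,i}$ with $\sigma\in\Sigma$ cover $S'$, so $\bigcup A_i=S'$.** First, a nonzero polynomial $G(u_0,\dots,u_k)$ has no zero in $\prod_i[\varepsilon_i,\delta_i]$ for small $\theta$. Indeed, write $G=u_k^m(G_0+u_kG_1)$ with $G_0\ne0$ independent of $u_k$. By induction on the number of variables, $G_0$ has no zero in the compact set $\prod_{i<k}[\varepsilon_i,\delta_i]$. Any sufficiently small $\delta_k$ then works.

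Any $k+1$ polynomials in $k$ variables are algebraically dependent. Apply this to $P_0^2,\dots,P_k^2$, for each tuple $(P_0,\dots,P_k)\in\mathcal P^{k+1}$. We get a nonzero $G$ with $G(|P_0(x)|,\dots,|P_k(x)|)=0$ for all $x$. So for small $\theta$, no tuple and no $x$ satisfy $|P_i(x)|\in[\varepsilon_i,\delta_i]$ for all $i$.

Thus every $x\in S'$ has an index $i$ such that $[\varepsilon_i,\delta_i]$ contains none of the numbers $|P(x)|$, $P\in\mathcal P$. Put $\sigma(P)=0$ if $|P(x)|<\varepsilon_i$, and $\sigma(P)=\operatorname{sign}P(x)$ otherwise. Then $\rho_{\sigma,i}(x)<\varepsilon_i$. So $x\in U_{\sigma,i}$, and $\sigma\in\Sigma$ by the definition of $S'$.

**Each nonempty $C\cap S'$ is null-homotopic in $S$.** Identify $B$ with a simplicial complex in which $S$ is a union of open simplices. Let $b_T$ be the barycentre of the open simplex $T$. In the barycentric subdivision, each $x\in B$ has continuous barycentric coordinates, $x=\sum_T\lambda_T(x)b_T$. The simplices $T$ with $\lambda_T(x)>0$ form a chain under the face relation, and $x$ lies in the largest of them. Put
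$$O=\Big\{x\in B:\sum_{T\subset S}\lambda_T(x)>0\Big\},\qquad r(x)=\frac{\sum_{T\subset S}\lambda_T(x)b_T}{\sum_{T\subset S}\lambda_T(x)}.$$
Then $O$ is open in $B$ and contains $S$, and $r$ maps $O$ continuously into $S$. For $x\in S$, the segment from $x$ to $r(x)$ stays in the open simplex containing $x$. So $r|_S$ is homotopic to the identity of $S$.

By $(*)$ with $K=B\setminus O$, we have $C\subset U_{\sigma,i}\subset O$. The inclusion $C\cap S'\to S$ is therefore homotopic to $r|_{C\cap S'}$, which factors through the contractible set $C$. $\square$

## 5. Proof of the theorem

For a tuple $I$ of indices, with repetitions allowed, write $A_I=\bigcap_{i\in I}A_i$. Recall that $H^0(A)$ is the space of functions $A\to\mathbb Q$ that are constant on path components. For semi-algebraic sets, path components and components coincide. The next lemma is standard, and we include its proof.

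**Lemma 4.** *Let $A_1,\dots,A_N$ be an open cover of a space $X$ such that every restriction $H^1(X)\to H^1(A_i)$ is zero. Then $H^1(X)\cong\ker\partial_1/\operatorname{im}\partial_0$, where*
$$\bigoplus_iH^0(A_i)\xrightarrow{\ \partial_0\ }\bigoplus_{i,j}H^0(A_{ij})\xrightarrow{\ \partial_1\ }\bigoplus_{i,j,l}H^0(A_{ijl})$$
*is given by $(\partial_0u)_{ij}=u_j-u_i$ and $(\partial_1v)_{ijl}=v_{jl}-v_{il}+v_{ij}$.*

*Proof.* We may compute $H^1(X)$ using only the singular simplices that lie in some $A_i$ [10, Proposition 2.21]. Let $\mathcal F$ be the space of tuples of arbitrary functions $f_i:A_i\to\mathbb Q$ such that $f_j-f_i\in H^0(A_{ij})$ for all $i,j$.

The coboundaries of the $0$-cochains $f_i$ agree on overlaps, so they define a $1$-cocycle on $X$. This gives a linear map $\mathcal F\to H^1(X)$, which is onto by hypothesis.

Setting $v_{ij}=f_j-f_i$ gives a linear map $\mathcal F\to\ker\partial_1/\operatorname{im}\partial_0$. It is also onto: given $v\in\ker\partial_1$, choose for each $x$ an index $i(x)$ with $x\in A_{i(x)}$, and put $f_j(x)=v_{i(x)j}(x)$.

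The two maps have the same kernel, namely the tuples $f_i=g|_{A_i}+u_i$ with $g:X\to\mathbb Q$ arbitrary and $u_i\in H^0(A_i)$. $\square$

**Preparation.** Rewrite the input formula as a disjunction of attained sign vectors, so that it has size $(sd)^{k^{O(1)}}$. Pull $S$ back by the homeomorphism $y\mapsto y/(1-|y|^2)$ from the open unit ball onto $\mathbb R^k$. After clearing denominators, this at most doubles $d$ and adds the inequality $|y|^2<1$. So we may assume that $S$ lies in the open unit ball.

**The algorithm.**

1. Apply Proposition 3 to $S$, obtaining sets $A_i(\theta)$.
2. For each tuple $I$ of length $1$, $2$ or $3$, apply Proposition 3 to the family $A_I(\theta)$, always with the same new parameters $\theta'$. Call the resulting sets the *pieces* of $A_I$.
3. For every two pieces, possibly equal or belonging to different tuples, decide whether they meet for small $(\theta,\theta')$.
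4. From these answers write down the matrices of $\partial_0$ and $\partial_1$, as explained below. Output $\dim\ker\partial_1-\operatorname{rank}\partial_0$.

To carry out step 3, eliminate the quantifiers from "the two pieces have a common point". This leaves sign conditions on polynomials in the $4k+4$ parameters. For small parameters, a nonzero polynomial has the sign of one of its coefficients. That coefficient is found by minimizing the exponent of the last parameter, then that of the previous one, and so on. Numerical values of the parameters are never needed.

**Correctness.** Fix a small $\theta$. Choose one point in each component of each $A_I(\theta)$. Then fix a small $\theta'$. We make these choices so that the answers of step 3 are correct, properties 1 and 2 of Proposition 3 hold for all the covers, and property 3 holds for each chosen point in every $A_I$ containing it.

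By properties 1 and 2, the space $X=\bigcup A_i$ satisfies the hypothesis of Lemma 4, and $H^1(X)\cong H^1(S)$. It remains to recover the two matrices, using the indicator functions of components as bases. For this we need the components of the $A_I$ and the inclusions between them.

By property 2, each nonempty piece of $A_I$ lies in a single component of $A_I$. By property 1, the pieces in a given component are relatively open, and their union is nonempty and connected. So the components of $A_I$ correspond to the components of the intersection graph of its nonempty pieces.

Let $I'$ be obtained from $I$ by deleting an index, so that $A_I\subset A_{I'}$. A component $K$ of $A_I$ lies in a component $K'$ of $A_{I'}$ if and only if some piece of $A_I$ in $K$ meets some piece of $A_{I'}$ in $K'$. The "if" direction holds because $K$ is connected. For "only if", the chosen point of $K$ lies in a piece of each cover, by property 3.

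So step 3 determines both matrices, and the output is $b_1(S)$.

**Cost.** Steps 1–3 compose three cheap computations. Step 4 is graph search and linear algebra on integer matrices of size $(sd)^{k^{O(1)}}$ with bounded entries. The total cost is $(sd)^{k^{O(1)}}$.

**Arbitrary real closed fields.** Fix $s,d,k$ and the Boolean formula, and let $u$ be the vector of coefficients of $\mathcal P$. The algorithm performs boundedly many arithmetic operations and sign tests, starting from $u$ and integers. It therefore runs over any $D\subset R$ with the same cost bound, and "the output is $b$" is a first-order condition on $u$ that does not depend on $R$.

The same is true of the condition "$b_1(S)=b$". Indeed, Hardt's theorem over the real algebraic numbers partitions the space of coefficients into finitely many semi-algebraic sets over which the family of sets $S$ is trivial. These trivializations extend to every $R$. Betti numbers are invariant under semi-algebraic homeomorphism and under extension of the real closed field; this is how they are defined over $R$ in [1, §2].

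We have shown that the two conditions are equivalent over $\mathbb R$. By the Tarski–Seidenberg transfer principle, they are equivalent over every real closed field. This proves the theorem. $\blacksquare$
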